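\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm, hyperref}
\usepackage[left=1in,top=1in,right=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\counterwithin{equation}{section}

\title{A short proof of the linear bound for disjoint $4$-faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Zeng's theorem that a complete simple topological graph on $n$ vertices generates $\Omega(n)$ pairwise disjoint $4$-faces. The argument consists of a two-coloring of the vertices and one application of Euler's formula, and it yields at least $(n-9)/8$ faces. We also give short proofs of the two known facts about plane subgraphs that it uses.
\end{abstract}

\section{Introduction}

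In a \emph{topological graph}, the vertices are points of the plane, and each edge is a Jordan arc that joins its two endpoints and avoids all other vertices. The graph is \emph{simple} if any two edges have at most one point in common, this point being a shared endpoint or a proper crossing. A subgraph without crossings is called \emph{plane}. In particular, all stars and all triangles of a simple topological graph are plane. The \emph{$4$-faces} generated by a topological graph are the bounded open regions whose boundaries are its plane $4$-cycles. They need not be free of vertices or edges.

Hubard and Suk~\cite{HS} found $\Omega(n^{1/3})$ pairwise disjoint $4$-faces in every complete simple topological graph on $n$ vertices, and Zeng~\cite{Zeng} raised this to the optimal order $\Omega(n)$. The purpose of this note is to give a simpler proof of Zeng's theorem, in the following explicit form. For comparison, the argument in~\cite{Zeng} gives about $n/168$ faces.

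\begin{theorem}\label{main}
A complete simple topological graph on $n$ vertices generates at least $(n-9)/8$ pairwise disjoint $4$-faces.
\end{theorem}

As in~\cite{HS,Zeng}, a Heilbronn-type bound follows by taking the smallest of these faces.

\begin{corollary}
If a complete simple topological graph on $n\geq 10$ vertices lies in the unit square, then one of its $4$-faces has area at most $8/(n-9)$.
\end{corollary}

The proof in~\cite{Zeng} analyzes an extremal family of disjoint faces with the help of three earlier results. The first is a lemma of Fulek and Ruiz-Vargas~\cite{FR,RV} on joining a vertex to a plane subgraph. The second is the theorem of Garc{\'i}a, Pilz, and Tejel~\cite{GPT} that maximal plane subgraphs are biconnected. The third, which is the key one, is a lemma of Hubard and Suk~\cite{HS}, proved by induction and case analysis, that finds a $4$-face inside any plane $k$-cycle surrounding at least $6k$ vertices. We dispense with this key lemma. From the second result we need only one consequence, which is easy to prove directly, and we prove the first result as well. Thus nothing is assumed beyond textbook facts about Jordan curves and plane graphs.

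The argument closest to ours is due to Bergold, Orthaber, Scheucher, and Schr{\"o}der~\cite{BOSS}. They applied Euler's formula to a plane graph made of a star and a tree, and obtained one empty $4$-cycle through any given vertex. More than half of the cells of such a graph are triangles or quadrilaterals. Hubard and Suk~\cite{HS}, who also worked with a star, had observed that a $4$-face arises both from a triangle containing a vertex and from two adjacent triangles. The remaining obstacle to a linear bound is that the small cells may be mostly empty triangles, no two of them adjacent. Our new step removes this obstacle before the tree is chosen: unless the empty triangles already pair up into many $4$-faces, we can delete at most half of the vertices so that few empty triangles can occur as cells.

\section{Proof of Theorem~\ref{main}}

Throughout, $G$ is a complete simple topological graph. We add a point at infinity and regard $G$ as drawn on the sphere. The \emph{sides} of a Jordan curve, and the \emph{cells} of a plane graph, are the (open) components of its complement. Following~\cite{Zeng}, we call either side of a plane $4$-cycle a \emph{$4$-cell}.

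Our first lemma is due to Fulek and Ruiz-Vargas~\cite{FR,RV} for connected $H$, and to Garc{\'i}a, Pilz, and Tejel~\cite{GPT} in general. Like the proof in~\cite{GPT}, ours shrinks a region bounded by parts of two edges at $u$ and of one edge of $H$. We choose the region so that no edge at $u$ passes through its boundary, which avoids their case analysis.

\begin{lemma}[Fulek--Ruiz-Vargas]\label{visible}
If $H\subset G$ is a plane subgraph with at least two vertices, and $u$ is a vertex of $G$ outside $H$, then at least two of the edges from $u$ to $H$ cross no edge of $H$.
\end{lemma}

\begin{proof}
Call the edges from $u$ to $H$ \emph{rays}, and call the points where rays meet $H$ \emph{hits}. So a hit is either a vertex of $H$ or a crossing. For a hit $x$, let $ux$ denote the part of its ray between $u$ and $x$, and say that $x$ is \emph{visible} if $ux$ contains no other hit. We must find two visible vertices.

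A \emph{step} is a piece $xy$ of an edge of $H$ between two consecutive hits, where $x$ is a visible crossing and $y$ is not visible. If we walk along an edge of $H$ from a visible crossing to an endpoint, then either this endpoint is visible or we traverse a step. We may assume that some ray is crossed, so that there is a visible crossing. If there are no steps, we are done by walking from it in both directions.

Otherwise, each step $xy$ defines a Jordan curve $J=ux\cup xy\cup uy$, and it suffices to show that both sides of $J$ contain a visible vertex. Suppose not, and choose a step $xy$ and a side $D$ of its curve $J$ without visible vertices, with $D$ minimal under inclusion. The first hit $z$ on $uy$ differs from $y$, so it is a visible crossing with some edge $f$ of $H$. This edge meets $J$ only at $z$: it meets $uy$ only once because $G$ is simple, it then misses $xy$ because $H$ is plane, and it misses $ux$ because $x$ is visible. Hence the walk along $f$ from $z$ into $D$ ends at a vertex in $D$, and so it traverses a step $x'y'$ with $x'\in D\cup\{z\}$ and $y'\in D$. Every ray meets $J$ in $\{u\}$, $ux$, or $uy$, and afterwards stays in one side of $J$. Therefore the curve $ux'\cup x'y'\cup uy'$ lies in $D\cup J$. Since it passes through $y'\in D$, one of its sides is a proper subset of $D$, contradicting minimality.
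\end{proof}

The next lemma is deduced in~\cite{GPT} from the biconnectivity theorem. We argue directly, borrowing from that paper the idea of deleting a vertex and putting it back by Lemma~\ref{visible}.

\begin{lemma}[Garc{\'i}a--Pilz--Tejel]\label{tree}
Let $G$ have at least two vertices, and let $S$ be the star of all edges at a vertex $v$. Then $G-v$ has a spanning tree $T$ such that $S\cup T$ is plane.
\end{lemma}

\begin{proof}
It is enough to find a connected spanning subgraph in place of $T$. We use induction on the number of vertices. If there are at most three, then $G$ itself is plane.

Suppose first that some edge $ab$ of $G-v$ crosses no edge of $S$, and that both sides $D_1,D_2$ of the triangle $vab$ contain vertices. Induction, applied to $v,a,b$ and the vertices in $D_i$, gives a tree $T_i$ for $i=1,2$. An edge of $T_i$ crosses neither $va$ nor $vb$. It does not cross $ab$ either, or else it would have both ends in $D_i$ and cross the triangle exactly once. So $T_i$, together with the edges from $v$ to $T_i$, stays in the closure of $D_i$, and $T_1\cup T_2$ is as required.

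Now suppose that there is no such edge $ab$. Take any vertex $u\neq v$, and let $T'$ be a tree given by induction for $G-u$. By Lemma~\ref{visible}, two edges $up$ and $uq$ cross no edge of $(S-u)\cup T'$. If one of them is $uv$, we add the other to $T'$ and are done. If not, consider any edge of $T'$ that crosses $uv$. It crosses the triangle $vup$ exactly once. So it must end at $p$, since otherwise its ends would lie on different sides, and $up$ could serve as $ab$. Likewise it must end at $q$. Hence it suffices to add $up$ and $uq$ to $T'$, and to delete $pq$ if it is present.
\end{proof}

Now let $G$ have $n\geq 4$ vertices. Fix a vertex $v$, and label the others $v_1,\dots,v_{n-1}$ in the clockwise order in which their edges leave $v$. For $i<j$, let $\Delta_{ij}$ be the side of the triangle $vv_iv_j$ that occupies the clockwise angle from $vv_i$ to $vv_j$ at $v$. We call it \emph{empty} if it contains no vertex of $G$.

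\begin{lemma}\label{empty}
If $i<j\leq k<\ell$ and both $\Delta_{ij}$ and $\Delta_{k\ell}$ are empty, then they are disjoint and their boundaries do not cross.
\end{lemma}

\begin{proof}
The edge $vv_i$ starts and ends outside $\Delta_{k\ell}$, and it can cross the boundary of $\Delta_{k\ell}$ at most once, on $v_kv_\ell$. So it does not cross this boundary. The same holds for $vv_j$ (trivially if $j=k$), and by symmetry neither $vv_k$ nor $vv_\ell$ crosses $v_iv_j$. A crossing of $v_iv_j$ with $v_kv_\ell$ would now put $v_i$ or $v_j$ in $\Delta_{k\ell}$. Thus the boundaries do not cross, and the boundary of $\Delta_{ij}$ misses $\Delta_{k\ell}$. Since $\Delta_{k\ell}$ is connected and lies outside $\Delta_{ij}$ near $v$, the two are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume $n\geq 4$. Let $r$ be the largest number of pairwise disjoint $4$-cells. At most one of them contains the point at infinity, so it suffices to show that $r\geq (n-1)/8$.

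Call a triple $i<j<k$ \emph{good} if $\Delta_{ij}$ and $\Delta_{jk}$ are both empty. By Lemma~\ref{empty}, gluing these two regions along $vv_j$ gives a $4$-cell. Cut the sequence $1,\dots,n-1$ from left to right into intervals $I_1,\dots,I_m$, making each as long as possible without containing a good triple. For every $t<m$, the interval $I_t$ together with the next index contains a good triple. The resulting $m-1$ $4$-cells are pairwise disjoint, again by Lemma~\ref{empty}. Hence
\begin{equation}\label{intervals}
m\leq r+1.
\end{equation}

Color an index $j$ red if $\Delta_{ij}$ is empty for some $i<j$ in the same interval, and blue otherwise. If $i<j$ lie in one interval and $\Delta_{ij}$ is empty, then $j$ is red, while $i$ is blue because the interval has no good triple. So the larger color class $A$, of size $a\geq (n-1)/2$, has the following property:
\begin{equation}\label{nonempty}
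\text{$\Delta_{ij}$ is not empty whenever $i<j$ belong to $A$ and lie in the same interval.}
\end{equation}

Apply Lemma~\ref{tree} to the subgraph induced by $v$ and the vertices $v_i$ with $i\in A$. The plane graph $S\cup T$ is biconnected, with $a+1$ vertices and $2a-1$ edges. By Euler's formula it has $a$ cells, and these are bounded by cycles of total length $4a-2$. Call a cell \emph{small} if its cycle has length $3$ or $4$. The number $s$ of small cells satisfies $3s+5(a-s)\leq 4a-2$, that is,
\begin{equation}\label{small}
s\geq a/2+1.
\end{equation}

As $T$ has no cycle, each cell occupies one of the $a$ angles between consecutive edges of $S$. All but at most $m$ of these angles run clockwise from $vv_i$ to $vv_j$ with $i<j$ in the same interval. By~\eqref{nonempty}, a small cell at such an angle is either a $4$-cell or a region $\Delta_{ij}$ containing a vertex $u$ of $G$. In the latter case, Lemma~\ref{visible} joins $u$ to two corners of $\Delta_{ij}$ by edges inside it, and these edges cut off a $4$-cell. Distinct cells are disjoint, so~\eqref{intervals} and~\eqref{small} give
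\begin{equation*}
r\;\geq\; s-m\;\geq\; \frac{a}{2}-r\;\geq\;\frac{n-1}{4}-r.
\end{equation*}
Therefore $r\geq (n-1)/8$.
\end{proof}

\end{document}
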